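\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[left=2.5cm,right=2.5cm,bottom=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\FD}{\mathbf{D}}
\newcommand{\Pm}{\mathscr{P}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSO}{\operatorname{PSO}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Real}{Re}

\title{Area rigidity for surface groups via positivity of inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caniato, Li and Song determined the equivariantly area-minimizing immersions
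from the universal cover of a closed hyperbolic surface to a Hilbert sphere,
for actions weakly equivalent to the regular representation. We give a short
and elementary proof of their theorem. The Schur test shows that any two points
of a minimizer have nonnegative inner product, and this sign condition forces
the minimizer to be the square root of the Poisson kernel. We also give a
separate short proof of their classification of totally isotropic minimal
surfaces of constant negative curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus at least $2$, and let
$\Gamma=\pi_1(\Sigma)$ act on a Hilbert space $H$ by a unitary representation
$\rho$. \emph{How small can the area of an equivariant map from the universal
cover $\tilde\Sigma$ to the unit sphere $\s_H$ be? Which maps achieve the
smallest area?} For representations weakly equivalent to the regular one, both
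questions were settled by Caniato, Li and Song \cite{CLS}, following work of
Besson, Courtois and Gallot \cite{BCG} and of Song \cite{Song}.

The purpose of this paper is to prove their theorem from first principles. The
method is to study the inner products $\langle f(x),f(y)\rangle$ of a map $f$,
which determine $f$ up to a linear isometry. For a minimizer they turn out to be
nonnegative, and this is enough to compute them.

\subsection{Statement of the main results}

Let $\lambda$ be the left regular representation of $\Gamma$ on
$\ell^2(\Gamma)$. We write $\rho\prec\lambda$ if, for each $v\in H$, the
function $\gamma\mapsto\langle\rho(\gamma)v,v\rangle$ is a pointwise limit of
finite sums of functions
$\gamma\mapsto\langle\lambda(\gamma)\eta,\eta\rangle$, $\eta\in\ell^2(\Gamma)$.
The two representations are \emph{weakly equivalent} if, in addition,
$\lambda\prec\rho$ in the same sense.

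We denote by $\mathscr{H}_{\Sigma,\rho}$ the set of smooth $\rho$-equivariant
maps $f:\tilde\Sigma\to\s_H$. For such a map, the pullback $f^*g_H$ of the
Hilbert metric descends to $\Sigma$, and $\Area(f)$ is its total area on
$\Sigma$. A map is \emph{full} if the complex span of its image is dense.

Let $\D$ be the unit disk, with hyperbolic metric $g_0=4|dz|^2/(1-|z|^2)^2$ and
Laplacian $\Delta$. The group $G=\PSL(2,\R)$ acts on $\D$, and $\PSO(2)$ is the
stabilizer of $0$. For $s\in i\R\cup(-\frac12,\frac12)$, let $\varphi_s$ be the
radial solution of $\Delta\varphi_s=-(\frac14-s^2)\varphi_s$ with
$\varphi_s(0)=1$. The class one representation $\rho_s$ is the irreducible
unitary representation of $G$ whose $\PSO(2)$-invariant unit vectors $v$ satisfy
\begin{equation}\label{eq:spherical}
  \langle\rho_s(A)v,v\rangle=\varphi_s(A0)\qquad\forall\,A\in G;
\end{equation}
see \cite{Lang}. We set $\mathscr{O}_{s,v}:=\rho_s(G)v$. Finally, $\rho$ is
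\emph{$\rho_0$-Fuchsian} if, up to a unitary identification, it is the
composition of a Fuchsian embedding $\Gamma\to G$ with $\rho_0$.

\begin{theorem}[Area rigidity, {\cite[Theorem 1.1]{CLS}}]\label{thm:main}
Suppose that $\rho$ is weakly equivalent to $\lambda$. Every full immersion
$f\in\mathscr{H}_{\Sigma,\rho}$ satisfies
\[
  \Area(f)\ge\frac{\pi}{4}|\chi(\Sigma)|,
\]
and each of the following conditions implies the other two:
\begin{enumerate}[(i)]
\item $\Area(f)=\frac{\pi}{4}|\chi(\Sigma)|$;
\item $\Area(f)\le\Area(\hat f)$ for all $\hat f\in\mathscr{H}_{\Sigma,\rho}$;
\item $\rho$ is $\rho_0$-Fuchsian and the image of $f$ is the orbit
$\mathscr{O}_{0,v}$ of a $\PSO(2)$-invariant unit vector $v$.
\end{enumerate}
\end{theorem}

The equality case rests on the next statement, in which no group appears. Let
$d\xi$ be the rotation invariant probability measure on $\s^1$, and set
\[
  P(z,\xi):=\frac{1-|z|^2}{|\xi-z|^2},\qquad p:=\sqrt{P},\qquad
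  \Pm(z):=p(z,\cdot)\in L^2(\s^1).
\]

\begin{theorem}[Nonnegative inner products]\label{thm:positive}
Let $f:\D\to\s_H$ be a smooth map such that $\Delta f=-\frac14f$ and
$\langle f(z),f(w)\rangle\ge0$ for all $z,w\in\D$. Then
\[
  \langle f(z),f(w)\rangle=\langle\Pm(z),\Pm(w)\rangle\qquad\forall\,z,w\in\D.
\]
\end{theorem}

We do not need the second theorem of \cite{CLS}, but inner products give a
quick proof of it too. Call a conformal immersion $u$ \emph{totally isotropic}
if $\langle\partial_z^mu,\partial_z^nu\rangle=0$ for all $m,n\ge1$ in local
complex coordinates. Here the real inner product is extended complex bilinearly.

\begin{theorem}[Classification, {\cite[Theorem 1.2]{CLS}}]\label{thm:class}
Let $K<0$. Up to linear isometries of their closed real spans, the complete,
connected, totally isotropic minimal surfaces of constant curvature $K$ in
Hilbert spheres are exactly the orbits $\mathscr{O}_{s,v}$ with
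$K=-8/(1-4s^2)$.
\end{theorem}

\noindent\textbf{Remarks on the statements.}
The proof of Theorem \ref{thm:main} uses only $\rho\prec\lambda$. This is no
gain in generality, since $\Gamma$ is $C^*$-simple \cite{Harpe}. We do not
discuss the variant for punctured surfaces in \cite[Remark 2.7]{CLS}. The sign
condition in Theorem \ref{thm:positive} cannot be dropped, as
\cite[Example 5.2]{CLS} shows.

\subsection{Comments on the proofs and relation to prior work}

The proof of Theorem \ref{thm:main} in \cite{CLS} begins with the intrinsic
energy rigidity theorem of \cite{Song}. It obtains total isotropy by extending
$\rho$ to the crossed product $C(\s^1)\rtimes_r\Gamma$, using the theorems of
Arveson and Stinespring. It then applies Theorem \ref{thm:class}, which is
proved there with moving frames and unbounded operators. The implication from
(ii) to (i) uses the irreducibility of the boundary representation and further
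results of \cite{Song}.

We use none of these ingredients. Our proof has three steps.
\begin{enumerate}[(1)]
\item The Schur test bounds the average of $|\langle f(x),f(y)\rangle|$ over
pairs of points at distance less than $t$ (Lemma \ref{lem:schur}). Letting
$t\to0$ gives the area bound. For a map attaining it, the average of
$\langle f(x),f(y)\rangle$ already equals the Schur bound, so these inner
products are nonnegative (Proposition \ref{prop:energy}).
\item Nonnegative inner products define a probability measure on
$\s^1\times\s^1$. The condition $\|f\|=1$ forces it to be the uniform measure on
the diagonal. This is Theorem \ref{thm:positive}.
\item Explicit test maps show that the area bound is sharp for every $\rho$
(Proposition \ref{prop:inf}).
\end{enumerate}

The new points are the positivity in (1) and its use in (2). Several of the
tools are classical. Lemma \ref{lem:schur} is a version of Herz's majorization
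principle \cite{Herz,CHH}, and its equality case is treated as in
Perron--Frobenius theory. The measure in (2) is an instance of the integral
representation of positive eigenfunctions due to Furstenberg and Karpelevich
\cite{Fur,Kar}; we construct it directly. Once it is known to live on the
diagonal, we arrive at the formula for $\langle f(z),f(w)\rangle$ that is
obtained by operator algebras within the proof of \cite[Lemma 2.6]{CLS}. The
test maps in (3) are of the kind used in \cite{BCG}, and we transfer them to $H$
by the averaging argument of Powers \cite{Powers,Harpe}. For free groups, a
related uniqueness result at the edge of the spectrum is
\cite[Theorem 4.3]{Paschke}. Describing minimal immersions by their inner
products, as we do in Section \ref{sec:class}, is in the spirit of do Carmo and
Wallach \cite{dCW}.

\section{Area rigidity}\label{sec:rigidity}

This section derives Theorem \ref{thm:main} from Theorem \ref{thm:positive},
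whose proof is given in Section \ref{sec:positive}.

\subsection{Preliminaries on the Poisson kernel}

Gradients, distances, balls $B(x,t)$ and integrals on $\D$ refer to $g_0$. The
function $P(\cdot,\xi)$ is harmonic and $|d\log P(\cdot,\xi)|=1$. Hence
$p(\cdot,\xi)$ solves
\begin{equation}\label{eq:eigen}
  \Delta u=-\tfrac14u.
\end{equation}
We fix the positive solution $h:=p(\cdot,1)$, and we note that
$\varphi_0(z)=\int p(z,\xi)\,d\xi$. If $u$ solves \eqref{eq:eigen}, then its
average over rotations is a radial solution, so it equals $u(0)\varphi_0$. This
gives the mean value formulas
\begin{equation}\label{eq:mean}
  \int_{\s^1}u(r\xi)\,d\xi=\varphi_0(r)u(0),\qquad
  \int_{B(x,t)}u=\Phi(t)u(x),\qquad\text{where }\Phi(t):=\int_{B(0,t)}\varphi_0.
\end{equation}
They hold for $H$-valued solutions as well.

The standard model of $\rho_0$ is the action
$\rho_0(A)w=|(A^{-1})'|^{1/2}\,w\circ A^{-1}$ on $L^2(\s^1)$. Its
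$\PSO(2)$-invariant vectors are the constants, and
$\rho_0(A)\Pm(z)=\Pm(Az)$. Thus $\Pm(\D)=\mathscr{O}_{0,1}$, and $\Pm$ is full
because $\rho_0$ is irreducible. The metric induced by $\Pm$ is $G$-invariant
and has trace $|d\Pm|^2=\frac14\int P\,d\xi=\frac14$, so it equals
$\frac18g_0$.

\subsection{Energy and area of equivariant maps}

Assume that $H\neq0$ and $\rho\prec\lambda$. Choose any hyperbolic metric on
$\Sigma$. It identifies $\tilde\Sigma$ with $\D$ and $\Gamma$ with a cocompact
subgroup of $G$. Let $\FD$ be a relatively compact Borel fundamental domain; its
area is $2\pi|\chi(\Sigma)|$. A vector $v\in H$ and a bounded, compactly
supported Borel function $a$ on $\D$ define an equivariant map
\[
  f_{a,v}(x):=\sum_{\gamma\in\Gamma}a(\gamma^{-1}x)\,\rho(\gamma)v.
\]

\begin{lemma}\label{lem:schur}
Let $f:\D\to H$ be equivariant and square integrable on $\FD$. For every $t>0$,
\begin{equation}\label{eq:schur}
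  \int_{\FD}\int_{B(x,t)}|\langle f(x),f(y)\rangle|\,dy\,dx
  \le\Phi(t)\int_{\FD}\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\rho=\lambda$. Then $f(x)(\gamma)=F(\gamma^{-1}x)$, where
$F(x):=f(x)(e)$, and $\int_{\FD}\|f\|^2=\int_{\D}|F|^2$. By the triangle
inequality and unfolding, the left side of \eqref{eq:schur} is at most
\[
  \iint_{d(x,y)<t}|F(x)||F(y)|
  \le\frac12\iint_{d(x,y)<t}
  \Big(|F(x)|^2\frac{h(y)}{h(x)}+|F(y)|^2\frac{h(x)}{h(y)}\Big)
  =\Phi(t)\int_{\D}|F|^2.
\]
The last equality is \eqref{eq:mean} for $h$.

Next let $\rho\prec\lambda$ and $f=f_{a,v}$. On the set where $x\in\FD$ and
$d(x,y)<t$, the function $\langle f(x),f(y)\rangle$ is a linear combination,
with bounded coefficients, of finitely many of the numbers
$\langle\rho(\gamma)v,v\rangle$. On this set it is therefore a uniform limit of
finite sums $\sum_j\langle f_{a,\eta_j}(x),f_{a,\eta_j}(y)\rangle$, where the
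maps $f_{a,\eta_j}$ are formed with $\lambda$. So \eqref{eq:schur} follows from
the first case and the triangle inequality.

Finally, split $H$ into orthogonal invariant subspaces with cyclic vectors
$v_i$. Inner products add over these subspaces, so \eqref{eq:schur} holds for
finite sums $\sum_if_{a_i,v_i}$. Such sums are dense in $L^2(\FD;H)$, since for
$E\subset\FD$ and $a=\mathbf 1_{\gamma^{-1}E}$ we have
$f_{a,v}=\mathbf 1_E\,\rho(\gamma)v$ on $\FD$. Both sides of \eqref{eq:schur}
are continuous on $L^2(\FD;H)$, because finitely many translates of $\FD$ cover
its $t$-neighborhood.
\end{proof}

\begin{proposition}\label{prop:energy}
Every smooth equivariant map $f:\D\to H$ satisfies
\begin{equation}\label{eq:energy}
  \int_{\FD}|df|^2\ge\frac14\int_{\FD}\|f\|^2.
\end{equation}
If equality holds, then $\Delta f=-\frac14f$ and
$\langle f(x),f(y)\rangle\ge0$ for all $x,y\in\D$.
\end{proposition}

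\begin{proof}
By Taylor's formula, the average of a smooth map $u$ over $B(x,t)$ is
$u(x)+\frac{t^2}{8}\Delta u(x)+o(t^2)$, uniformly for $x\in\FD$. Apply this to
$f$ and to $\varphi_0$. Dividing \eqref{eq:schur} by the area of $B(0,t)$, we
get
\[
  \int_{\FD}\Big(\|f\|^2+\frac{t^2}{8}\Real\langle f,\Delta f\rangle\Big)
  \le\Big(1-\frac{t^2}{32}\Big)\int_{\FD}\|f\|^2+o(t^2).
\]
Integration by parts on $\Sigma$ now gives \eqref{eq:energy}.

If equality holds, then $f$ minimizes $\int_{\FD}(|du|^2-\frac14\|u\|^2)$ among
smooth equivariant maps $u:\D\to H$. Hence $\Delta f=-\frac14f$, and
\eqref{eq:mean} yields
\[
  \int_{\FD}\int_{B(x,t)}\langle f(x),f(y)\rangle\,dy\,dx
  =\Phi(t)\int_{\FD}\|f\|^2\qquad\forall\,t>0.
\]
Compare this with \eqref{eq:schur}. The function
$|\langle f(x),f(y)\rangle|-\Real\langle f(x),f(y)\rangle$ is continuous,
nonnegative and $\Gamma$-invariant, and its integral vanishes for every $t$. It
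is therefore identically zero.
\end{proof}

To see that the bound is sharp, we need a vector whose translates are nearly
orthogonal.

\begin{lemma}\label{lem:powers}
For every finite set $Q\subset\Gamma\smallsetminus\{e\}$ and every
$\varepsilon>0$, there is a unit vector $v\in H$ with
$|\langle\rho(\gamma)v,v\rangle|<\varepsilon$ for all $\gamma\in Q$.
\end{lemma}

\begin{proof}
Take a point of $\s^1$ fixed by no element of $Q$, and around it a half-plane
$U$ so small that $\gamma U\cap U=\emptyset$ for all $\gamma\in Q$. Since
$\Gamma$ is cocompact, the endpoint pairs of its axes are dense in
$\s^1\times\s^1$. So some hyperbolic element has both fixed points in the open
arc at infinity of $U$. If $g$ is a high enough power of this element, the sets
$g^j(\D\smallsetminus U)$, $j\ge1$, are pairwise disjoint.

Given $\eta\in\ell^2(\Gamma)$, let $\eta_j$ be its restriction to
$\{\delta\in\Gamma:\delta0\notin g^jU\}$. These restrictions have disjoint
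supports. For $\gamma\in Q$, the element $g^j\gamma g^{-j}$ moves the support of
$\eta-\eta_j$ off itself, so
$|\langle\lambda(g^j\gamma g^{-j})\eta,\eta\rangle|\le2\|\eta_j\|\|\eta\|$. By
Cauchy--Schwarz,
\[
  \sum_{j=1}^N\sum_{\gamma\in Q}
  |\langle\lambda(g^j\gamma g^{-j})\eta,\eta\rangle|
  \le2|Q|\sqrt N\,\|\eta\|^2.
\]
As $\rho\prec\lambda$, the same inequality holds for $\rho$ and any unit vector
$w\in H$. For some $j\le N$, the inner sum is then at most $2|Q|/\sqrt N$. Take
$N$ large and $v:=\rho(g^{-j})w$.
\end{proof}

\begin{proposition}\label{prop:inf}
We have
$\inf\{\Area(f):f\in\mathscr{H}_{\Sigma,\rho}\}=\frac{\pi}{4}|\chi(\Sigma)|$.
\end{proposition}

\begin{proof}
Given $f\in\mathscr{H}_{\Sigma,\rho}$, consider the metric
$g_\varepsilon:=f^*g_H+\varepsilon g_0$ on $\Sigma$, for which
$|df|^2_{g_\varepsilon}\le2$. Apply \eqref{eq:energy} with the hyperbolic metric
conformal to $g_\varepsilon$. Since energy is conformally invariant,
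\[
  \frac{\pi}{4}|\chi(\Sigma)|
  \le\frac12\int_\Sigma|df|^2_{g_\varepsilon}\,dv_{g_\varepsilon}
  \le\Area(\Sigma,g_\varepsilon).
\]
Letting $\varepsilon\to0$ proves the lower bound.

For the upper bound, fix $\alpha>\frac12$ and let $b(z):=(1-|z|^2)^\alpha$. Then
$|db|=\alpha|z|b<\alpha b$ and $b(z)^2\le Ce^{-2\alpha d(0,z)}$. A ball of
radius $R$ contains $O(e^R)$ points of an orbit, so
$\sum_\gamma b(\gamma^{-1}x)^2$ converges uniformly on the compact set
$\overline{\FD}$. Let $a:=\theta b$, where $\theta\in C_c^\infty(\D;[0,1])$
satisfies $|d\theta|\le1$ and equals $1$ on a large ball. If the ball is large
enough, then
\[
  \sum_{\gamma}|da|^2(\gamma^{-1}x)<\alpha^2\sum_{\gamma}a(\gamma^{-1}x)^2
  \qquad\forall\,x\in\overline{\FD}.
\]
Only finitely many $\gamma$ contribute here. If the corresponding vectors
$\rho(\gamma)v$ were orthonormal, the two sums would be $|df_{a,v}|^2$ and
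$\|f_{a,v}\|^2$. Lemma \ref{lem:powers} makes their Gram matrix as close to the
identity as we wish. So, for a suitable $v$, we have
$|df_{a,v}|<\alpha\|f_{a,v}\|$ on $\overline{\FD}$, and hence on $\D$. The map
$\hat f:=f_{a,v}/\|f_{a,v}\|$ then lies in $\mathscr{H}_{\Sigma,\rho}$ and
satisfies $|d\hat f|<\alpha$. Consequently
\[
  \Area(\hat f)\le\frac12\int_{\FD}|d\hat f|^2\le\pi\alpha^2|\chi(\Sigma)|,
\]
and we let $\alpha\to\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:inf} gives the area inequality and the equivalence of (i)
and (ii).

\smallskip\noindent
(i)$\Rightarrow$(iii). Identify $\tilde\Sigma$ with $\D$ using the hyperbolic
metric conformal to $f^*g_H$. Then
\[
  \int_{\FD}|df|^2=2\Area(f)=\frac{\pi}{2}|\chi(\Sigma)|
  =\frac14\int_{\FD}\|f\|^2.
\]
By Proposition \ref{prop:energy} and Theorem \ref{thm:positive}, the maps $f$
and $\Pm$ have the same inner products. Both are full, so there is a unitary
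operator $T:L^2(\s^1)\to H$ with $f=T\Pm$. For $\gamma\in\Gamma$ and $x\in\D$,
\[
  \rho(\gamma)T\Pm(x)=f(\gamma x)=T\rho_0(\gamma)\Pm(x).
\]
Thus $T$ identifies $\rho_0|_\Gamma$ with $\rho$, and $\mathscr{O}_{0,1}$ with
$f(\tilde\Sigma)$.

\smallskip\noindent
(iii)$\Rightarrow$(i). After a unitary identification, the image of $f$ is
$\Pm(\D)$. The smooth map $w\mapsto\int\xi\,|w(\xi)|^2\,d\xi$ on $L^2(\s^1)$
sends $\Pm(z)$ to $z$. Hence $f=\Pm\circ\beta$ for a smooth map
$\beta:\tilde\Sigma\to\D$, which is a local diffeomorphism because $f$ is an
immersion. The metric $f^*g_H=\frac18\beta^*g_0$ on $\Sigma$ has curvature $-8$,
so $\Area(f)=\frac{\pi}{4}|\chi(\Sigma)|$ by Gauss--Bonnet. \qed

\section{Maps with nonnegative inner products}\label{sec:positive}

We first recover a solution of \eqref{eq:eigen} from its values on large
circles.

\begin{lemma}\label{lem:poisson}
If $f:\D\to H$ is smooth and $\Delta f=-\frac14f$, then
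\[
  f(z)=\lim_{r\to1}\frac{1}{\varphi_0(r)}\int_{\s^1}p(z,\xi)f(r\xi)\,d\xi
  \qquad\forall\,z\in\D.
\]
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$. We claim that
\begin{equation}\label{eq:swap}
  \int_{\s^1}p(z,\xi)f(r\xi)\,d\xi=\int_{\s^1}p(r,\xi)f(z\xi)\,d\xi
  \qquad\text{for }|z|\le r.
\end{equation}
Both sides solve \eqref{eq:eigen} in $z$. They agree when $z=r\zeta$ with
$|\zeta|=1$, by the substitution $\xi\mapsto\zeta\xi$. If $u$ is any real
coordinate of their difference, then $u/h$ solves the equation
$\operatorname{div}(h^2\nabla(u/h))=0$ and vanishes on $\{|z|=r\}$. The maximum
principle gives \eqref{eq:swap}.

Now $p(r,\xi)\,d\xi/\varphi_0(r)$ is the probability measure proportional to
$d\xi/|\xi-r|$. Since $\int d\xi/|\xi-1|=\infty$, it converges weakly to the
point mass at $1$ as $r\to1$. So the right side of \eqref{eq:swap}, divided by
$\varphi_0(r)$, tends to $f(z)$.
\end{proof}

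\begin{proof}[Proof of Theorem \ref{thm:positive}]
By hypothesis, the measures
\[
  d\nu_r:=\varphi_0(r)^{-2}\langle f(r\xi),f(r\eta)\rangle\,d\xi\,d\eta
\]
on $\s^1\times\s^1$ are nonnegative. By \eqref{eq:mean}, their mass is
$\|f(0)\|^2=1$. Let $\nu$ be a weak limit along a sequence $r\to1$. Lemma
\ref{lem:poisson}, applied at $z$ and at $w$, gives
\begin{equation}\label{eq:nu}
  \langle f(z),f(w)\rangle=\int p(z,\xi)\,p(w,\eta)\,d\nu(\xi,\eta).
\end{equation}
Since $\|f(z)\|=1$, it follows that
\[
  \int\big(p(z,\xi)-p(z,\eta)\big)^2\,d\nu
  =\int\big(P(z,\xi)+P(z,\eta)\big)\,d\nu-2.
\]
The left side is nonnegative and vanishes at $z=0$. The right side is harmonic
in $z$. Hence both vanish identically, so $p(\cdot,\xi)=p(\cdot,\eta)$ on the
support of $\nu$. This means that $\nu$ is supported on the diagonal, and we may
regard it as a measure on $\s^1$.

Taking $w=z$ in \eqref{eq:nu} shows that the Poisson integral of $\nu$ is the
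constant $1$. A measure is determined by its Poisson integral, so $d\nu=d\xi$.
Then \eqref{eq:nu} is the desired identity.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Totally isotropic minimal surfaces of constant curvature}
\label{sec:class}

In this section, Hilbert spaces are regarded as real. We write
$\mu:=\frac14-s^2$, which takes every positive value as $s$ varies. We also
write $\varphi_s(x,y):=\varphi_s(A^{-1}y)$, where $A\in G$ and $A0=x$.

\begin{lemma}\label{lem:isotropic}
Let $u:\D\to\s_H$ be a conformal immersion with $\Delta u=-\mu u$. Then $u$ is
totally isotropic if and only if
$\langle u(x),u(y)\rangle=\varphi_s(x,y)$ for all $x,y\in\D$.
\end{lemma}

\begin{proof}
The functions $b_{m,n}:=\langle\partial_z^mu,\partial_z^nu\rangle=b_{n,m}$
satisfy $b_{0,0}=1$ and $\partial_zb_{m,n}=b_{m+1,n}+b_{m,n+1}$. By induction,
total isotropy is equivalent to $b_{m,0}\equiv0$ for all $m\ge1$. In other
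words, for each $x$, the function $w:=\langle u(\cdot),u(x)\rangle$ must satisfy
\begin{equation}\label{eq:jets}
  \partial_z^mw(x)=0\qquad\forall\,m\ge1.
\end{equation}
This condition does not depend on the complex coordinate, so we may assume that
$x=0$. It remains to show that \eqref{eq:jets} holds exactly when $w=\varphi_s$.

The function $\varphi_s$ satisfies \eqref{eq:jets} because it is radial.
Conversely, assume \eqref{eq:jets}. The difference $w-\varphi_s$ is a
real-valued eigenfunction of $\Delta=(1-|z|^2)^2\partial_z\partial_{\bar z}$,
and so it is real analytic. Its Taylor series at $0$ contains no monomial $z^m$
or $\bar z^m$ with $m\ge0$. If the series were nonzero, the eigenvalue equation
would force its homogeneous part of lowest degree to be harmonic, and hence a
combination of such monomials. Therefore $w=\varphi_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
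We use Takahashi's criterion \cite{Tak}: a surface immersed in a unit sphere is
minimal if and only if its position vector $u$ satisfies $\Delta_gu=-2u$ for the
induced metric $g$.

Consider the smooth orbit map $u_s(A0):=\rho_s(A)v$. By \eqref{eq:spherical},
$\langle u_s(x),u_s(y)\rangle=\varphi_s(x,y)$. The vector $\Delta u_s+\mu u_s$
lies in the closed span of $u_s(\D)$ and is orthogonal to it, so it vanishes.
The induced metric is $G$-invariant, with trace
$|du_s|^2=-\langle\Delta u_s,u_s\rangle=\mu$, so it equals $\frac\mu2g_0$. Also,
$u_s$ is an embedding, since $\varphi_s<1$ away from $0$ and $\varphi_s\to0$ at
infinity. Thus $\mathscr{O}_{s,v}$ is a complete minimal surface of curvature
$-2/\mu=-8/(1-4s^2)$. It is totally isotropic by Lemma \ref{lem:isotropic}.

Conversely, take a complete, connected, totally isotropic minimal surface of
constant curvature $K<0$, and choose $s$ with $\mu=-2/K$. Its universal cover is
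an immersion $u:\D\to\s_H$ with induced metric $\frac\mu2g_0$, so
$\Delta u=-\mu u$. By Lemma \ref{lem:isotropic}, the maps $u$ and $u_s$ have the
same inner products. Hence $u_s(x)\mapsto u(x)$ extends to a linear isometry
between their closed real spans, and it carries $\mathscr{O}_{s,v}$ onto the
given surface.
\end{proof}

\end{document}
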